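# Curves on a general quintic threefold: torsion and divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Abel–Jacobi classes of curves on a very general quintic threefold, with no bound on their degree, genus or singularities. First, we prove that the Abel–Jacobi image has no torsion. Second, we deduce that every curve of degree prime to 5 has a class of infinite order. Among the rational curves of degree at most nine, only Vainsencher's six-nodal plane quintics have classes of finite order. Third, we determine the lattice spanned by the 2875 lines and the plane section, and show that it is saturated. Finally, we prove a version of the second result for a positive proportion of the quintics over suitable number fields.

## 1. Introduction

Let $X\subset\mathbf P^4$ be a smooth complex quintic threefold, and $P$ a smooth plane section. A 1-cycle $Z$ of degree 0 is homologous to zero, so it has an Abel–Jacobi class $\operatorname{AJ}(Z)$ in the intermediate Jacobian $J(X)$. To a curve $C$ of degree $d$, attach the class
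$$u(C):=\operatorname{AJ}(5C-dP).$$

Suppose $X$ is very general. Griffiths [7] showed that a difference of lines can have a class of infinite order. Clemens [4] constructed rational curves whose classes span a group of infinite rank. On the other hand, $X$ contains 17,601,000 irreducible 6-nodal plane quintics. This count is due to Vainsencher [19], and was justified by Kleiman and Piene [15, Thm. 4.3]. These curves are rational, and their classes vanish.

Which curves, then, have classes of infinite order? The classical arguments degenerate a given curve, and so require control of its deformations. For an arbitrary curve, no such control is available. Even for rational curves, it is the subject of Clemens' conjecture [5]. We do not settle that conjecture, and we obtain no new case of it. Rather, we obtain information about curves of every degree without assuming it.

Our first main result, Theorem (3.1), says that the Abel–Jacobi image has no torsion. Our second, Theorem (3.2), says that $u(C)$ has infinite order for *every* curve $C$ of degree prime to 5. It also singles out Vainsencher's curves among the rational curves of degree at most nine. For higher degrees divisible by 5, the question remains open; see Remark (3.7).

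Our third main result, Theorem (3.3), finds all the integral relations among the lines and $P$, and shows that no further class is a fractional combination of them. In particular, the difference of two lines is not divisible by any integer $n>1$, even modulo algebraic equivalence. Our fourth, Theorem (4.1), treats curves of degree prime to 5 on quintics over number fields.

The method builds on that of Bloch and Esnault [1]. They combined the $p$-adic symbol map of Bloch and Kato [2] with the irreducibility of the monodromy modulo $p$, in order to bound the cohomology supported on divisors. Schoen [16] and Totaro [18] used their theorem to prove that certain Chow groups are infinite modulo $p$. Here we apply the symbol map to the complement of a curve, and use the action of inertia. A link between torsion Abel–Jacobi classes and degrees of curves was found earlier by Voisin [20], for threefolds of higher degree.

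Section 2 contains the general theorem, which concerns a quintic over a finitely generated field. Section 3 applies it to very general quintics, and Section 4 to quintics over number fields.

## 2. The general theorem

Let $k\subset\mathbf C$ be a finitely generated field, $\bar k$ its algebraic closure in $\mathbf C$, and $G$ the Galois group. Let $X$ be a smooth quintic threefold over $k$, and set $\bar X:=X\otimes\bar k$. In this section, a *cycle* is a 1-cycle on $\bar X$ with integer coefficients.

Fix a prime $p$, and set $H:=H^3(\bar X,\mathbf Z_p(2))$. It is a free $\mathbf Z_p$-module. If $D\subset\bar X$ is a curve with components $D_i$, then purity yields an exact sequence
$$0\to H\to H^3(\bar X-D,\mathbf Z_p(2))\xrightarrow{\ \rm res\ }\bigoplus\mathbf Z_pD_i\xrightarrow{\ \deg\ }\mathbf Z_p;\tag{2.1}$$
compare [12, §9]. Let $E$ be the direct limit, over all $D$, of the groups $H^3(\bar X-D,\mathbf Z_p(2))$. It is a torsion-free $G$-module containing $H$.

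Call a cycle $Z$ of degree 0 *split* (at $p$) if it is the residue of an element $e(Z)\in E\otimes\mathbf Q$ that is fixed by an open subgroup of $G$. This element is unique. Indeed, $H$ is pure of weight $-1$, so no open subgroup of $G$ fixes a nonzero vector of $H$.

Hence the split cycles form a $G$-stable group, and $e$ is an equivariant homomorphism on it. If a nonzero multiple of $Z$ is split, then so is $Z$.

**Theorem (2.2).** *Assume*

(i) *that $k$ embeds in a finite extension $K$ of $\mathbf Q_p$ over which $X$ reduces to a smooth quintic that is ordinary in the sense of [2], and*

(ii) *that the $G$-module $H/pH$ is irreducible.*

*Then $e(Z)\in E$ for every split cycle $Z$.*

**Proof.** Lemma (2.3) below provides a map $\rho\colon E\to A$ to a torsion-free group. It kills every element fixed by an open subgroup of $G$, and $\rho(H)\not\subset pA$. So
$$N:=\{\,\alpha\in H\mid\rho(\alpha)\in pA\,\}/pH$$
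is a proper subspace of $H/pH$.

Suppose $Z$ is split, but $e(Z)\notin E$. Take the least $n\ge1$ with $p^ne(Z)\in E$. By (2.1), some $e_0\in E$ has residue $Z$. Set
$$\alpha:=p^ne(Z)-p^ne_0.$$
Then $\alpha\in H$, and $\alpha\notin pH$ by the minimality of $n$.

Given $\sigma\in G$, the element $p^ne(\sigma Z)$ lies in $E$, and is fixed by an open subgroup. So $\rho$ kills it. Hence
$$\rho(\sigma\alpha)=-p^n\rho(\sigma e_0)\in pA.$$
Thus $N$ contains the whole orbit of a nonzero vector of $H/pH$. This contradicts (ii). ∎

**Lemma (2.3).** *Under Hypothesis* (i), *there are a torsion-free $\mathbf Z_p$-module $A$ and a linear map $\rho\colon E\to A$ such that*

(i) *$\rho$ kills every element fixed by an open subgroup of $G$, and*

(ii) *$\rho(H)\not\subset pA$.*

**Proof.** Extend the embedding to $\bar k\to\bar K$. This extension of algebraically closed fields does not change étale cohomology. Let $\mathcal X$ be the smooth model over the integers of $\bar K$. Let $i\colon Y\to\mathcal X$ and $j\colon X_{\bar K}\to\mathcal X$ be its special and generic fibers. Set
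$$M^t_n:=i^*R^tj_*\mathbf Z/p^n(t).$$

We use two results of Bloch and Kato [2, Thm. 1.4, Prop. 7.3, §8].

(a) The sheaf $M^t_n$ is generated by symbols. The rule
$$\{a_1,\dots,a_t\}\mapsto d\log[\bar a_1]\wedge\dots\wedge d\log[\bar a_t],$$
for units $a_i$, defines Galois-equivariant maps $M^t_n\to W_n\Omega^t_{Y,\log}$, which are compatible as $n$ varies.

(b) If $Y$ is proper and ordinary, then these maps induce isomorphisms on the cohomology of $Y$. Moreover, the $\mathbf F_p$-dimension of $H^s(Y,\Omega^t_{Y,\log})$ is the Hodge number $h^s(\Omega^t_Y)$.

Given a curve $D$, remove its closure from $\mathcal X$. What remains of $Y$ is a dense open set $Y_D$. Restriction and (a) yield maps
$$H^3(\bar X-D,\mathbf Z/p^n(3))\to H^0(Y_D,M^3_n)\to H^0(Y_D,W_n\Omega^3_Y).$$
Take the inverse limit over $n$, and then the direct limit over $D$. Fix a generator of $\mathbf Z_p(1)$. We obtain
$$\rho\colon E\to A:=\varinjlim H^0(Y_D,W\Omega_Y^3).$$
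The module $A$ is torsion-free, because $W\Omega^3_Y$ is so [10, I, §3].

Let $\sigma$ lie in the inertia group of $K$, and let $\chi$ be the cyclotomic character. Then $\sigma$ acts trivially on $Y$, so on $A$. The map is equivariant for the twist 3, whereas $E$ carries the twist 2. Hence
$$\chi(\sigma)\rho(\sigma e)=\rho(e)\quad\text{for }e\in E.$$
Every open subgroup of the inertia group contains a $\sigma$ with $\chi(\sigma)\ne1$. So, if $e$ is fixed by an open subgroup of $G$, then $\rho(e)$ is torsion, hence zero. Thus Part (i) holds.

Consider the spectral sequence
$$H^s(Y,M^t_1)(3-t)\Longrightarrow H^{s+t}(\bar X,\mathbf Z/p(3)).$$
A smooth quintic has the same Hodge numbers in every characteristic [6]. So, by (b), the two sides have the same total dimension, and the sequence degenerates. Hence the edge map
$$H/pH\to H^0(Y,\Omega^3_{Y,\log})=\mathbf F_p$$
is surjective. A nonzero 3-form on $Y$ stays nonzero on each $Y_D$. However, every element of $pA$ projects to the zero form. Thus Part (ii) holds. ∎

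The theorem turns divisibility of a cycle into a condition on cohomology with finite coefficients. The point is that the condition no longer involves the unknown quotient.

**Corollary (2.4).** *Keep the hypotheses of Theorem* (2.2). *Let $Z$ and $Z'$ be cycles such that $Z-pZ'$ is split. Then some class in $H^3(\bar X-|Z|,\mathbf Z/p(2))$ has residue $Z$, and is fixed by the whole stabilizer of $Z$ in $G$.*

**Proof.** Set $e:=e(Z-pZ')$. Then $e\in E$ by the theorem. Modulo $p$, its residue is $Z$. So, by the analogue of (2.1) modulo $p$, its reduction comes from a unique class on $\bar X-|Z|$.

Let $\sigma$ fix $Z$. Then $p(Z'-\sigma Z')$ is split, so $Z'-\sigma Z'$ is too. By the theorem again,
$$\sigma e-e=p\,e(Z'-\sigma Z')\in pE.$$
Thus $\sigma$ fixes the reduction of $e$. ∎

The last lemma of this section is standard.

**Lemma (2.5).** *Assume $H/pH$ is irreducible. Then every algebraically trivial cycle is split. Moreover, every algebraically trivial 1-cycle on $X_{\mathbf C}$ has Abel–Jacobi class $0$.*

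**Proof.** Form the sum $H'\subset H\otimes\mathbf Q$ of the Gysin images of the groups $H^1(S,\mathbf Q_p(1))$, for all smooth projective surfaces $S\to\bar X$. It is $G$-stable. It comes from a Hodge substructure with no part of type $(3,0)$, so it is proper. Hence $H'\cap H$ reduces to a proper submodule of $H/pH$, and so $H'=0$. Thus all these Gysin maps vanish.

An algebraically trivial cycle is a sum of pushforwards of algebraically trivial divisors $B$ on such surfaces $S$, and we may take the maps to be generically finite. Each $B$ is the residue of a class $b\in H^1(S-|B|,\mathbf Z_p(1))$. For $\sigma$ in an open subgroup, $\sigma b-b$ lies in $H^1(S,\mathbf Z_p(1))$. So $\sigma$ fixes the image of $b$ in $E$. This proves the first assertion.

A surface mapping to $X_{\mathbf C}$ deforms to one defined over $\bar k$, so its Gysin map on $H^1$ vanishes too. Hence so does the map $\operatorname{Pic}^0(S)\to J(X)$. This proves the second assertion. ∎

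## 3. Very general quintics

Fix a plane $\Pi_0\subset\mathbf P^4$ defined over $\mathbf Q$. Let $U$ be the $\mathbf Q$-variety of smooth quintics that meet $\Pi_0$ in a smooth curve. Let $X$ be a complex point of $U$ lying over the generic point. Then $X$ is defined over $k:=\mathbf Q(U)$. Set $P:=X\cap\Pi_0$.

There are countably many families of 1-cycles of degree 0, defined over $\bar{\mathbf Q}$ and parameterized by connected varieties étale over $U$. Each family has a normal function. If this function is not torsion, then the locus where its value is torsion is a countable union of nowhere dense analytic sets. We call $X$ *very general* if it lies in the image of none of these loci. We assume so throughout this section.

We state and prove the three theorems first, and then the lemmas they require.

**Theorem (3.1).** *If a 1-cycle of degree $0$ on $X$ has an Abel–Jacobi class of finite order, then this class is zero.*

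**Proof.** By Lemma (3.4), the hypotheses of Theorem (2.2) hold for every $p$. Any 1-cycle is algebraically equivalent to one defined over $\bar k$. So, by Lemma (2.5), we may assume the given cycle $Z$ is defined over $\bar k$.

In the singular cohomology $H^3(X-|Z|)$, twisted by 2, take classes with residue $Z$: an integral class $e_0$, and a class $e_F\in F^2$. Up to sign, $\operatorname{AJ}(Z)$ is the image of $e_0-e_F$ in $J(X)$; see [3] and [12, §9]. Since $\operatorname{AJ}(Z)$ has finite order, we may take $e_F$ rational.

By Lemma (3.5), for every $p$, the cycle $Z$ is split and $e(Z)=e_F$. By Theorem (2.2), therefore, $e_F$ is $p$-integral for every $p$. So $e_F$ is integral, and $\operatorname{AJ}(Z)=0$. ∎

**Theorem (3.2).** *Let $C\subset X$ be a curve of degree $d$.*

(i) *If $d$ is prime to $5$, then $u(C)$ has infinite order. In particular, no nonzero multiple of $C$ is algebraically equivalent to a multiple of $P$.*

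(ii) *If $C$ is integral and rational, and if $d\le9$, then $u(C)$ has finite order if and only if $C$ is a 6-nodal plane quintic.*

**Proof.** Consider Part (i). As above, we may assume $C$ is defined over $\bar k$. Suppose $u(C)$ has finite order. Then $5C-dP$ is split at 5 by Lemma (3.5). Choose integers $a,b$ with $ad+5b=1$, and set $Z':=aC+bP$. Then
$$P-5Z'=-a(5C-dP).\tag{3.2.1}$$
So $P-5Z'$ is split. By Corollary (2.4), $G$ fixes a class modulo 5 with residue $P$. This contradicts Lemma (3.6)(i). The second assertion follows from Lemma (2.5).

Consider Part (ii). By Part (i), we may assume $d=5$. By the work of Katz [14] and of Johnsen and Kleiman [13], the rational quintics on $X$ are finite in number, and each is either smooth or a 6-nodal plane curve. In the latter case, $C$ is a plane section, so $u(C)=0$.

Suppose $C$ is smooth and $u(C)$ has finite order. Then $C-P$ is split by Lemma (3.5). Corollary (2.4), with $Z':=0$, now contradicts Lemma (3.6)(iii). ∎

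Let $\Lambda$ be the group of 1-cycles on $X$, modulo those of degree 0 and Abel–Jacobi class 0. It is torsion-free by Theorem (3.1). Let $L_1,\dots,L_{2875}$ be the lines on $X$.

**Theorem (3.3).** *In $\Lambda$, every relation among $P$ and the $L_i$ is a multiple of*
$$L_1+\dots+L_{2875}=575P.$$
*Moreover, the subgroup that they generate is saturated. In particular, if $i\neq j$ and $n>1$, then $L_i-L_j$ is not algebraically equivalent to $n$ times a cycle.*

**Proof.** The total space of all quintics is a projective bundle over $\mathbf P^4$. Hence the group $CH^2$ of its generic fiber is generated by $P$. The sum of the lines is defined over $k$. So the displayed relation holds, by reason of degree.

Let $M$ be the abelian group with these generators and this one relation. It is free. Since $\Lambda$ is torsion-free, the first two assertions follow if $M/pM\to\Lambda/p\Lambda$ is injective for every $p$.

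Let $Z:=\sum a_iL_i+bP$ represent an element of the kernel. By Lemmas (2.5) and (3.5), there is a cycle $Z'$ over $\bar k$ such that $Z-pZ'$ is split.

Suppose $a_i\not\equiv a_j$ modulo $p$. By Harris's theorem [9], $G$ acts on the lines as the full symmetric group. Take a $\sigma$ acting as the transposition $(i\,j)$. Then
$$(a_i-a_j)(L_i-L_j)-p(Z'-\sigma Z')$$
is split. Multiply it by an inverse of $a_i-a_j$ modulo $p$. We find that $L_i-L_j-pZ''$ is split for some $Z''$. Corollary (2.4) now contradicts Lemma (3.6)(ii).

So the $a_i$ are all congruent, and $Z$ is a multiple of $P$ in $M/pM$. If this multiple is nonzero, then $P\in p\Lambda$. Then $p=5$ by reason of degree, and Corollary (2.4) contradicts Lemma (3.6)(i). Thus the map is injective.

Finally, $L_i-L_j$ is primitive in $M$, so in $\Lambda$. The last assertion now follows from Lemma (2.5). ∎

**Lemma (3.4).** *The hypotheses of Theorem* (2.2) *hold for every $p$. Moreover, every vanishing cycle is nonzero modulo $p$, and no subgroup of finite index in $\pi_1(U_{\mathbf C})$ fixes a nonzero vector of $H\otimes\mathbf Q$.*

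**Proof.** By Illusie's theorem [11], the ordinary hypersurfaces of given degree and dimension form a dense open set in characteristic $p$. Take an ordinary point of $U$ over a finite field $\mathbf F_q$. Since $W(\mathbf F_q)$ is uncountable, we may lift the coefficients to algebraically independent elements. This lifting gives Hypothesis (i).

The image of $G$ in $\operatorname{Aut}(H)$ contains the monodromy group. By Lefschetz theory [21, Ch. 3], the vanishing cycles $\delta$ generate $H^3(X,\mathbf Z)$, and are conjugate up to sign. So none is zero modulo $p$. The monodromy group contains the maps
$$v\mapsto v\pm\langle v,\delta\rangle\delta,$$
and the pairing is unimodular. Hence a nonzero submodule of $H/pH$ contains some $\delta$, so all of them. Thus Hypothesis (ii) holds.

Finally, a vector of $H\otimes\mathbf Q$ fixed by a power of each of these maps is orthogonal to every $\delta$. So it is zero. ∎

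**Lemma (3.5).** *Let $Z$ be a cycle of degree $0$ over $\bar k$ such that $\operatorname{AJ}(Z)$ has finite order. Let $e_F$ be the rational class in $F^2H^3(X-|Z|)$ with residue $Z$. Then, for every $p$, the cycle $Z$ is split, and $e(Z)=e_F$.*

**Proof.** The class $e_F$ is unique, since $F^2H^3(X)$ contains no nonzero rational class.

Let $k'$ be a finite extension of $k$ over which the components of $Z$ are defined. Spread $Z$ out over a model $T$ of the field $k'\bar{\mathbf Q}$. Shrinking $T$, we may assume that it is étale over $U$, and that the complements of the cycles form a topological fibration.

Since $X$ is very general, the normal function on $T$ is torsion. Hence $e_F$ extends locally as a flat section that lies in $F^2$. By uniqueness, it is fixed by $\pi_1(T_{\mathbf C})$. So, as a $p$-adic class, it is fixed by
$$G':=\operatorname{Gal}(\bar k/k'\bar{\mathbf Q}).$$

By Lemma (3.4), $e_F$ is the only $G'$-invariant class with residue $Z$. However, $G'$ is normal in $\operatorname{Gal}(\bar k/k')$. So this open subgroup of $G$ fixes $e_F$. ∎

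**Lemma (3.6).** *Let $Z$ be one of these cycles:*

(i) *$P$;*

(ii) *$L-L'$, where $L$ and $L'$ are distinct lines on $X$;*

(iii) *$C-P$, where $C$ is a smooth rational quintic on $X$.*

*Let $p$ be any prime. Then the stabilizer of $Z$ in $G$ fixes no class in $H^3(\bar X-|Z|,\mathbf Z/p(2))$ with residue $Z$.*

**Proof.** Let $D$ be, respectively, the empty set, $L\cup L'$, or $C$. The lines on $X$ are disjoint [14]. Form the incidence variety of pairs consisting of a quintic and a curve on it of the same kind as $D$. It is irreducible of dimension $\dim U$; this is clear for skew lines, and is proved in [14] for smooth rational quintics. So $(X,D)$ is a generic point of it.

Hence the stabilizer of $Z$ acts through a group containing the monodromy over the incidence variety. It therefore suffices to find one position of $D$ such that the monodromy of the quintics containing $D$ fixes no class with residue $Z$.

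Take $D$ general, so disjoint from $\Pi_0$. Choose a plane $\Pi$ meeting $\Pi_0$ in one point. In Cases (i) and (iii), take $\Pi$ disjoint from $D$. In Case (ii), let it meet $L$ in one point, and miss $L'$.

The ideal sheaf of $D\cup\Pi$ is generated by quartics. Indeed, that of $L\cup\Pi$ is generated by quadrics, and that of a nondegenerate rational quintic is generated by cubics [8]. Let $X_0$ be a general quintic containing $D\cup\Pi$. Its singularities are as follows.

- Off $D\cup\Pi$, it is smooth by Bertini's theorem.
- Along $D-\Pi$, its differential is a general section of a spanned bundle of rank 3, so has no zero.
- At $L\cap\Pi$, it is smooth, because $L\cup\Pi$ has embedding dimension 3.
- Along $\Pi-D$, its differential is a general section of a spanned bundle of rank 2. So it has finitely many simple zeros $x_i$, and these are ordinary nodes of $X_0$.

Moreover, $X_0\cap\Pi_0$ is smooth. So, on $X_0$, the cycle corresponding to $Z$ avoids the nodes. In each of the three cases, its intersection number with $\Pi$ is $\pm1$.

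Let $X_1$ be a nearby smooth quintic containing $D$. Let $Z_1$ be the corresponding cycle on it, and $\delta_i$ the vanishing sphere of $x_i$. Remove from $\Pi$ small balls about the $x_i$, and carry the rest into $X_1$. The link of $x_i$ in $\Pi$ is homologous, within the Milnor fiber, to $\pm\delta_i$. So, if the spheres are suitably oriented, we obtain a 4-chain $B$ with
$$\partial B=\textstyle\sum\delta_i\quad\text{and}\quad B\cdot Z_1=\pm1.$$

A class with residue $Z_1$ is dual to a 3-chain $c$ modulo $p$ with $\partial c=\pm Z_1$. Then
$$\textstyle\sum c\cdot\delta_i=c\cdot\partial B=\pm Z_1\cdot B=\pm1.$$
So $c\cdot\delta_i\ne0$ for some $i$.

The quintics containing $D$ separate the points off $D$. Hence, in their linear system, the nodes $x_i$ give distinct smooth branches of the discriminant. A small loop about the $i$th branch acts by
$$c\mapsto c\pm(c\cdot\delta_i)\delta_i.$$
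By Lemma (3.4), $\delta_i$ is nonzero in $H_3(X_1,\mathbf Z/p)$, and this group injects into $H_3(X_1,|Z_1|;\mathbf Z/p)$. So the loop moves the class of $c$. ∎

**Remark (3.7).** Some genericity is needed in Theorem (3.2). On the Fermat quintic, the plane $x_0+x_1=x_2+x_3=0$ cuts out five times a line $L$. So $u(L)=0$.

It is natural to ask whether Part (ii) holds in every degree. By Part (i), any further rational curve with a class of finite order has degree 10, 15, 20, …. By Theorem (3.1), its class is zero. The argument used here in degree 5 requires equations of low degree for the curve, so it does not extend to all these degrees.

## 4. Quintics over number fields

The proof of Theorem (3.2)(i) involves just one prime and one finite Galois module. So it survives specialization.

By Illusie's theorem and the Lang–Weil estimate, there is a $q_0$ with the following property: for every power $q\ge q_0$ of 5, some smooth quintic over $\mathbf F_q$ is ordinary.

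**Theorem (4.1).** *Let $F$ be a number field with a prime over $5$ whose residue field has at least $q_0$ elements. Order the quintic forms over the integers of $F$ by the size of their coefficients. Then a set of positive lower density defines smooth threefolds $X$ with the following property: if $C\subset X_{\mathbf C}$ is any curve of degree prime to $5$, then no nonzero multiple of $C$ is algebraically equivalent to a multiple of a plane section.*

**Proof.** The groups $H^3(\bar X-P,\mathbf Z/5(2))$ form a finite local system on $U_F$. Let $\Gamma$ be its arithmetic monodromy group. By Hilbert's irreducibility theorem, for $X\in U(F)$ outside a thin set, the absolute Galois group of $F$ maps onto $\Gamma$. Thin sets have density zero [17, Chs. 9, 13].

Require, in addition, that $X$ reduce at the given prime to a fixed smooth ordinary quintic. This congruence condition has positive density.

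For such an $X$, take $k:=F$ and $p:=5$. Hypothesis (i) of Theorem (2.2) holds by construction. Hypothesis (ii) holds by Lemma (3.4), since $H/5H$ is a submodule of the local system. By Lemma (3.6)(i), $\Gamma$ fixes no class with residue $P$.

Suppose $C$ has degree $d$ prime to 5, and violates the assertion. We may assume $C$ is defined over $\bar F$. A nonzero multiple of $5C-dP$ is algebraically trivial, so $5C-dP$ is split by Lemma (2.5). By (3.2.1) and Corollary (2.4), $\Gamma$ fixes a class with residue $P$. This contradiction proves the theorem. ∎

## References

[1] S. Bloch and H. Esnault, The coniveau filtration and non-divisibility for algebraic cycles, *Math. Ann.* **304** (1996), 303–14.

[2] S. Bloch and K. Kato, $p$-adic étale cohomology, *Publ. Math. IHÉS* **63** (1986), 107–52.

[3] J. Carlson, Extensions of mixed Hodge structures, in "Journées de géométrie algébrique d'Angers, 1979," Sijthoff and Noordhoff, 1980, 107–27.

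[4] H. Clemens, Homological equivalence, modulo algebraic equivalence, is not finitely generated, *Publ. Math. IHÉS* **58** (1983), 19–38.

[5] H. Clemens, Curves on higher-dimensional complex projective manifolds, in "Proc. International Cong. Math., Berkeley, 1986," 634–40.

[6] P. Deligne, Cohomologie des intersections complètes, SGA 7 II, Exposé XI, Lecture Notes in Math. **340**, Springer, 1973.

[7] P. Griffiths, On the periods of certain rational integrals I, II, *Ann. of Math.* **90** (1969), 460–541.

[8] L. Gruson, R. Lazarsfeld and C. Peskine, On a theorem of Castelnuovo, and the equations defining space curves, *Invent. Math.* **72** (1983), 491–506.

[9] J. Harris, Galois groups of enumerative problems, *Duke Math. J.* **46** (1979), 685–724.

[10] L. Illusie, Complexe de de Rham–Witt et cohomologie cristalline, *Ann. Sci. École Norm. Sup.* **12** (1979), 501–661.

[11] L. Illusie, Ordinarité des intersections complètes générales, in "The Grothendieck Festschrift II," Birkhäuser, 1990, 375–405.

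[12] U. Jannsen, "Mixed motives and algebraic K-theory," Lecture Notes in Math. **1400**, Springer, 1990.

[13] T. Johnsen and S. Kleiman, Rational curves of degree at most 9 on a general quintic threefold, *Comm. Algebra* **24** (1996), 2721–53.

[14] S. Katz, On the finiteness of rational curves on quintic threefolds, *Compositio Math.* **60** (1986), 151–62.

[15] S. Kleiman and R. Piene, Node polynomials for families: results and examples, arXiv:math/0111299.

[16] C. Schoen, Complex varieties for which the Chow group mod $n$ is not finite, *J. Algebraic Geom.* **11** (2002), 41–100.

[17] J.-P. Serre, "Lectures on the Mordell–Weil theorem," Vieweg, 1989.

[18] B. Totaro, Complex varieties with infinite Chow groups modulo 2, *Ann. of Math.* **183** (2016), 363–75.

[19] I. Vainsencher, Enumeration of $n$-fold tangent hyperplanes to a surface, *J. Algebraic Geom.* **4** (1995), 503–26.

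[20] C. Voisin, Sur une conjecture de Griffiths et Harris, in "Algebraic curves and projective geometry," Lecture Notes in Math. **1389**, Springer, 1989, 270–75.

[21] C. Voisin, "Hodge theory and complex algebraic geometry II," Cambridge University Press, 2003.
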